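\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{times}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}
\usepackage[nameinlink,noabbrev,capitalize]{cleveref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{fact}{Fact}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\crefname{fact}{Fact}{Facts}

\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\zo}{\{0,1\}}
\newcommand{\eps}{\varepsilon}
\newcommand{\poly}{\operatorname{poly}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\Share}{\mathsf{Share}}
\newcommand{\Base}{\mathsf{Base}}
\newcommand{\Open}{\mathsf{Open}}
\newcommand{\SYMAND}{\mathsf{SYM}\circ\mathsf{AND}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bD}{\mathbf{D}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bR}{\mathbf{R}}
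\newcommand{\bU}{\mathbf{U}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bY}{\mathbf{Y}}
\newcommand{\bZ}{\mathbf{Z}}

\begin{document}

\title{Leakage-Resilient Secret Sharing\\against Linear-Size Collusions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A secret is shared among $N$ parties so that any $t$ of them can recover it. An adversary
repeatedly picks $p$ of the parties and learns one bit computed from their shares. How large can
$p$ be if the secret is to stay hidden? Kumar, Meka and Sahai (FOCS '19) introduced this problem
and gave efficient schemes for $p=O(\log N)$. Chattopadhyay, Goodman, Goyal, Kumar, Li, Meka and
Zuckerman (FOCS '20) reached $p=O(t/\log t)$. We reach $p=(1-\delta)t$, for every constant
$\delta>0$ and all $t\le N$.

The same collusion bound holds for every efficiently realizable access structure whose authorized
sets have at least $t$ members, even if the adversary also leaks from logarithmically many
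unauthorized sets of any size. We further show that efficient schemes with $p=(1-o(1))t$ would
imply exponential lower bounds for $\SYMAND$ circuits of superlogarithmic bottom fan-in. Our main
tool is a family of ``locks'' of logarithmic width, of which any $t$ parties open more than a long
sequence of $p$-party coalitions can. Number-on-forehead lower bounds hide the contents of the
locks that stay closed.
\end{abstract}

\section{Introduction}

Secret sharing, introduced by Shamir \cite{Sha79} and Blakley \cite{Bla79}, protects a secret by
splitting it among many parties. It underlies much of threshold cryptography and secure
computation. To define it, call a nonempty family $\cA$ of nonempty subsets of $[N]$ an
\emph{access structure} if it is closed under taking supersets. Its members are \emph{authorized},
and all other sets are \emph{unauthorized}.

\begin{definition}[Secret sharing]\label{def:ss}
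A \emph{secret sharing scheme} for $\cA$, with $m$-bit secrets and share size $\ell$, is a
randomized map $\Share:\zo^m\to(\zo^\ell)^N$ with the following properties.
\begin{itemize}
\item \emph{Correctness.} For every authorized set $A$, there is a reconstruction function that
recovers every secret $s$ from $\Share(s)_A$ with probability $1$.
\item \emph{Privacy.} For every unauthorized set $U$, the distribution of $\Share(s)_U$ does not
depend on $s$.
\end{itemize}
The scheme is \emph{$t$-out-of-$N$} if the authorized sets are those of size at least $t$.
\end{definition}

Privacy concerns an adversary who knows a few shares completely and nothing about the rest. A
side-channel attack, however, may reveal a little about every share. One is led to ask:
\begin{center}
Can a secret stay hidden when all of its shares leak?
\end{center}

\subsubsection*{Local leakage}

In the simplest model, the adversary learns a short function of each share separately. Its
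systematic study began with Goyal and Kumar \cite{GK18} and Benhamouda, Degwekar, Ishai and Rabin
\cite{BDIR18}. There are now efficient compilers that protect general access structures against
such leakage \cite{ADN+19,KMS19,SV19}.

\subsubsection*{Joint leakage}

Local leakage leaves out the threat that secret sharing was designed for, which is that parties
may pool their shares. Kumar, Meka and Sahai \cite{KMS19} proposed a model in which leakage comes
from coalitions. The coalitions may overlap, and each is chosen after seeing what the earlier
ones leaked.

\begin{definition}[Resilience against bounded collusion protocols]\label{def:bcp}
A \emph{$(p,\mu)$-protocol} runs for $\mu$ rounds. In each round, the transcript so far determines
a set of at most $p$ parties and a Boolean function of their shares, and the value of this function
is appended to the transcript. A scheme is \emph{$(p,\mu,\eps)$-leakage-resilient} if, for every
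$(p,\mu)$-protocol and every two secrets, the two distributions of the transcript have statistical
distance at most $\eps$.
\end{definition}

The parameter $p$ is the \emph{collusion bound}. We call a family of schemes \emph{efficient} if
sharing and reconstruction take time $\poly(N,m,\mu,\log(1/\eps))$. A $t$-out-of-$N$ scheme must
have $p<t$, and ideally leakage resilience would cost only a small fraction of the threshold. This
is the question we study.
\begin{center}
Are there efficient $t$-out-of-$N$ schemes with collusion bound $p=\Omega(t)$, or even $p=0.99t$?
\end{center}

\subsubsection*{Prior constructions}

Kumar, Meka and Sahai \cite{KMS19} built their schemes from lower bounds for number-on-forehead
(NOF) communication \cite{CFL83,BNS92}. Those bounds decay exponentially in the number of players,
and the resulting schemes are efficient for $p=O(\log N)$. Chattopadhyay, Goodman, Goyal, Kumar, Li,
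Meka and Zuckerman \cite{CGG+20} (see also \cite{KMZ20}) then proved polynomial communication lower
bounds against protocols with $p=0.99N$. This handles the case $t=N$, where all parties take part
in reconstruction. For general thresholds they obtained $p=O(t/\log t)$. They also treated the
weaker model in which the coalitions must be disjoint. To our knowledge, their collusion bound
for overlapping coalitions has not been improved, and $p=\Omega(t)$ was open.

Both works handle general thresholds by hashing. They start from a scheme in which all shares are
needed, and hand each party a copy of one share according to a hash function. This is repeated for
enough hash functions that every authorized set collects a complete set of shares. The logarithmic
loss is that of the coupon collector: $t$ parties are likely to hold a complete set only if there
are $O(t/\log t)$ different shares.

\subsection{Our results}

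\subsubsection*{Threshold schemes against linear-size collusions}

We construct efficient schemes whose collusion bound is any constant fraction of the threshold.
Below, \emph{explicit} means that sharing and reconstruction take time polynomial in the stated
bound on the share size.

\begin{theorem}[Threshold schemes]\label{thm:threshold}
There is an absolute constant $C$ with the following property. Let $1\le p<t\le N$ and $m,\mu\ge1$
be integers, let $0<\eps<1$, and put $L=m+\mu+\lceil\log(1/\eps)\rceil$. Then there is an explicit
$(p,\mu,\eps)$-leakage-resilient $t$-out-of-$N$ scheme for $m$-bit secrets with share size at most
\[
L\cdot N^{C}\cdot (NL)^{C/\log(t/p)}.
\]
\end{theorem}

If $p\le(1-\delta)t$, the share size is $(NL)^{O(1/\delta)}$, so the scheme is efficient for every
constant $\delta>0$. No relation between $t$ and $N$ is required. If $p=o(t)$, the share size is
$\poly(N)\cdot L^{1+o(1)}$. This dependence on the amount of leakage is nearly optimal, because
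shares of at most $\mu/t$ bits would let $t$ parties leak everything they hold. We have not tried to
optimize the dependence on $N$, which for very small $p$ is better in \cite{KMS19}.

\subsubsection*{A compiler for general access structures}

\Cref{thm:threshold} comes from a compiler that applies to any secret sharing scheme. The compiled
scheme also tolerates a few coalitions that are as large as the access structure permits.

\begin{theorem}[General compiler]\label{thm:general}
Let $p,t,N,m,\mu,\eps,L$ be as in \cref{thm:threshold}, and let $r\ge0$ be an integer. Suppose that
all authorized sets of $\cA$ have size at least $t$, and that $\cA$ has a scheme for one-bit secrets
with share size $\ell$. This scheme can be explicitly compiled into a scheme for $\cA$ with $m$-bit
secrets and share size at most
\[
\ell\cdot4^r\cdot L\cdot N^{C}\cdot (NL)^{C/\log(t/p)},
\]
where $C$ is an absolute constant. The compiled scheme is $(p,\mu,\eps)$-leakage-resilient, even if
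each execution of the protocol may also use $r$ adaptively chosen unauthorized sets of any size.
\end{theorem}

Each of the $r$ large coalitions may speak in any number of the $\mu$ rounds, and the overhead is
polynomial for $r=O(\log(NL))$. Already the case $r=1$ lets the adversary finish its attack by
reading all the shares of an unauthorized set (\cref{cor:reveal}). For a threshold scheme, this means
$t-1$ complete shares.

The compiler is built on an object that we call a \emph{lock system} (\cref{def:locks}). There is a
pool of random keys, and each key is copied to some of the parties. A lock is a set of
logarithmically many keys, and a coalition opens it if it holds all of them. We arrange that any $t$
parties open at least $2\theta$ locks, for some number $\theta$, while $\mu$ coalitions of size $p$
open at most $\theta$ locks in total. Each lock masks one symbol of a Reed--Solomon encoding of the
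secret, where $2\theta$ symbols determine the secret and $\theta$ symbols reveal nothing. An
authorized set needs only a small fraction of the locks, so the coupon collector's loss does not
arise.

The security proof draws on two earlier ideas.
\begin{itemize}
\item If no coalition holds all the keys of some lock, then fixing the other keys turns the leakage
into an NOF protocol with logarithmically many players. Passing to a small set of inputs that no
coalition covers is an idea from the lower bounds of \cite{CGG+20}.
\item To keep the shares short, we reuse keys across locks, in the spirit of Nisan and Wigderson
\cite{NW94}. The mask of every other lock misses some key of the chosen lock, so it can be
treated as further NOF leakage. This observation was used to build extractors for adversarial
sources \cite{CGGL20,CG25}.
\end{itemize}
What is new is the lock system, and its combination with an outer code.

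\subsubsection*{A barrier to larger collusions}

Efficient schemes with $p=t-1$ would give NOF lower bounds for more than logarithmically many
players \cite{KMS19}. We show that any $p=(1-o(1))t$ already meets a related obstacle. Recall that a
$\SYMAND_d$ circuit applies a symmetric function to a list of conjunctions, each of at most $d$
literals. Its size is the length of the list.

\begin{theorem}[Barrier]\label{thm:barrier}
Let $1\le p<t\le N$, and consider a $(p,t^4,1/2)$-leakage-resilient $t$-out-of-$N$ scheme for one-bit
secrets. Let $f$ be its reconstruction function for the first $t$ parties. Then every $\SYMAND_d$
circuit for $f$ has size at least $2^t$, where
\[
d=\left\lfloor\min\left\{\frac p2,\ \frac{\log t}{\log(t/p)}\right\}\right\rfloor.
\]
\end{theorem}

Take $N=t$. Efficient schemes with $p=(1-o(1))t$ would give a polynomial-time function on $n$ bits
that requires $\SYMAND_d$ circuits of size $2^{n^{\Omega(1)}}$, for some $d=\omega(\log n)$. We know
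of no such lower bound. The exponential bounds of H\aa stad and Goldmann \cite{HG91} require
$d<\log n$, and for unrestricted fan-in Razborov and Wigderson \cite{RW93} obtain
$n^{\Omega(\log n)}$. Similarly, improving our share size from $(NL)^{O(1/\delta)}$ to
$(NL)^{o(1/\delta)}$ as $\delta\to0$ would give exponential lower bounds for $d=K\log n$, for every
constant $K$. Thus both the collusion bound and the order of the exponent in \cref{thm:threshold} are
the best one can get without proving such circuit lower bounds.

\subsubsection*{Organization}

\Cref{sec:prelims} collects the tools we need. \Cref{sec:reduction} reduces leakage-resilient secret
sharing to lock systems, and \cref{sec:locks} constructs them. \Cref{sec:together} combines the two
to prove \cref{thm:threshold,thm:general}. We prove \cref{thm:barrier} in \cref{sec:barrier}.

\section{Preliminaries}\label{sec:prelims}

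\paragraph{Notation}
We write $[n]=\{1,\dots,n\}$, and logarithms are in base two. For a tuple $x$ and a set of indices
$S$, the restriction of $x$ to $S$ is $x_S$. The first $b$ bits of a string $x$ are $x_{\le b}$. For
bit strings, $\oplus$ is bitwise XOR and $\langle\cdot,\cdot\rangle$ is the inner product modulo two.
We identify $\F_{2^n}$ with $\zo^n$ through an $\F_2$-basis; such a representation can be found in
deterministic time $\poly(n)$ \cite{Sho90}. The \emph{density} of a set $S\subseteq\Omega$ is
$|S|/|\Omega|$.

\subsection{Probability}

Random variables appear in bold. The \emph{statistical distance} between $\bX$ and $\bY$ is
$\frac12\sum_x|\Pr[\bX=x]-\Pr[\bY=x]|$. It equals the largest advantage with which a Boolean test
distinguishes them.

We need the standard fact that bounded independence nearly determines the probability of a union of
rare events (see, e.g., \cite{EGL+98}).

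\begin{fact}[Truncated inclusion--exclusion]\label{fact:bonferroni}
Consider $u$ bits that are $k$-wise independent, each equal to $1$ with probability $\rho$. The
probability that all of them are $0$ differs from $(1-\rho)^u$ by at most $(eu\rho/k)^k$.
\end{fact}
\begin{proof}
By the Bonferroni inequalities, both numbers lie between $\sum_{i<k}\binom ui(-\rho)^i$ and
$\sum_{i\le k}\binom ui(-\rho)^i$. These two sums differ by $\binom uk\rho^k\le(eu\rho/k)^k$.
\end{proof}

\subsection{Expander walks}

A regular undirected multigraph is a \emph{$\lambda$-expander} if its normalized adjacency operator
has norm at most $\lambda$ on the functions of mean zero. Powers of the Margulis--Gabber--Galil
graphs give the following; see \cite[Section 8]{HLW06}.

\begin{fact}[Explicit expanders]\label{fact:expanders}
For every perfect square $M$ and every $0<\lambda\le1/2$, one can construct a $\lambda$-expander of
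degree $\poly(1/\lambda)$ on $M$ vertices in time $\poly(M/\lambda)$.
\end{fact}

We use the lower bound of Alon, Feige, Wigderson and Zuckerman \cite{AFWZ95} on the probability that
a walk stays inside prescribed sets. We include its short proof, with a different set for each step.

\begin{lemma}[Walks through dense sets]\label{lem:walks}
Let $S_1,\dots,S_h$ be sets of vertices in a $\lambda$-expander, each of density at least $\sigma>0$,
where $\lambda\le\sigma/6$. A random walk $(\mathbf w_1,\dots,\mathbf w_h)$ from a uniform starting
vertex satisfies $\mathbf w_j\in S_j$ for all $j$ with probability at least $(\sigma/2)^h$.
\end{lemma}
\begin{proof}
By shrinking the sets and possibly increasing $\sigma$, we may assume that all densities equal
$\sigma$. Let $T$ be the normalized adjacency operator, and take expectations and $L^2$ norms under
the uniform measure. Put $f_0=1$, $f_j=1_{S_j}\cdot Tf_{j-1}$ and $\nu_j=\E f_j$. The probability in
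question is $\nu_h$.

We show by induction that $\|f_j\|\le2\nu_j/\sqrt\sigma$, which is clear for $j=0$. Write
$Tf_{j-1}=\nu_{j-1}+g$. Then $\|g\|\le\lambda\|f_{j-1}\|\le\nu_{j-1}\sqrt\sigma/3$, and therefore
\[
\nu_j\ge\sigma\nu_{j-1}-\sqrt\sigma\,\|g\|\ge\tfrac23\sigma\nu_{j-1},
\qquad
\|f_j\|\le\sqrt\sigma\,\nu_{j-1}+\|g\|\le\tfrac43\sqrt\sigma\,\nu_{j-1}\le2\nu_j/\sqrt\sigma.
\]
The second estimate completes the induction, and the first gives $\nu_h\ge(2\sigma/3)^h$.
\end{proof}

\subsection{Secret sharing}

A scheme for one-bit secrets extends to longer secrets by sharing each bit with fresh coins.
Correctness and privacy are preserved, and we use this extension without further comment.

The next lemma lets us vary the secret while the view of an unauthorized set stays fixed. It is a
version of the dependency reversal lemma of Chattopadhyay and Goodman \cite{CG25}, and is proved in
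the same way.

\begin{lemma}[Freezing an unauthorized view]\label{lem:freeze}
Let $\Share$ be a secret sharing scheme and $U$ an unauthorized set. There are a random variable $\bA$
and a function $F$ such that $F(y,\bA)$ is distributed as $\Share(y)$ for every secret $y$, and
$F(y,\alpha)_U$ does not depend on $y$ for any value $\alpha$ of $\bA$.
\end{lemma}
\begin{proof}
Sample a view for $U$ from the distribution of $\Share(y)_U$, which is the same for all $y$. Then, for
each $y$, sample $\bA_y$ from $\Share(y)$ conditioned on this view. Take $\bA=(\bA_y)_y$ and
$F(y,\alpha)=\alpha_y$.
\end{proof}

\subsection{Communication complexity}

We now define the protocols of \cref{thm:general} formally. Fix an access structure in which all sets
of size at most $p$ are unauthorized.

\begin{definition}[Protocols with a few large coalitions]\label{def:protocol}
A \emph{$(p,r,\mu)$-protocol} $\Pi$ assigns to each bit string $\tau$ of length less than $\mu$ an
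unauthorized set $S_\tau$ and a Boolean function $f_\tau$ of the shares of $S_\tau$. Its output is a
transcript in $\zo^\mu$, in which the bit following the prefix $\tau$ is the value of $f_\tau$. We
require that for every $\pi\in\zo^\mu$, at most $r$ distinct sets of size greater than $p$ occur as
$S_\tau$ for proper prefixes $\tau$ of $\pi$.

A scheme is \emph{$(p,r,\mu,\eps)$-leakage-resilient} if $\Pi(\Share(s))$ and $\Pi(\Share(s'))$ have
statistical distance at most $\eps$ for all such $\Pi$ and all secrets $s,s'$.
\end{definition}

Setting $r=0$ recovers \cref{def:bcp}. Resilience against randomized protocols follows by fixing
their coins.

The only hardness result we need is that multiplication in a finite field has small NOF discrepancy
\cite{FG13}. It is proved by the Cauchy--Schwarz method of Babai, Nisan and Szegedy \cite{BNS92}.

\begin{lemma}[Discrepancy of field multiplication]\label{lem:cylinder}
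Let $\psi:\F_{2^n}\to\{-1,1\}$ be a nontrivial additive character. For $j\in[k]$, let
$\Gamma_j:\F_{2^n}^k\to[-1,1]$ be a function that does not depend on its $j$th argument. Then, for
uniform $\bX\in\F_{2^n}^k$,
\[
\Big|\E\Big[\psi(\bX_1\cdots\bX_k)\prod_{j=1}^k\Gamma_j(\bX)\Big]\Big|\le2^{1-n/2^k}.
\]
\end{lemma}
\begin{proof}
Apply the Cauchy--Schwarz inequality once for each $j$. The $j$th application removes $\Gamma_j$ and
replaces $\bX_j$ by two independent copies $\bX_j^0,\bX_j^1$. Hence the $2^k$th power of the left-hand
side is at most
\[
\E\prod_{\omega\in\zo^k}\psi\big(\bX_1^{\omega_1}\cdots\bX_k^{\omega_k}\big)
=\E\,\psi\Big(\prod_{j=1}^k(\bX_j^0+\bX_j^1)\Big).
\]
The $k$ factors on the right are independent and uniform. The average over the last factor vanishes
unless an earlier one is zero, so the expectation is at most $k2^{-n}$. Finally, $k^{1/2^k}\le2$.
\end{proof}

\section{A reduction from leakage-resilient secret sharing to lock systems}\label{sec:reduction}

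We begin by defining the combinatorial object behind the compiler.

\begin{definition}[Lock systems]\label{def:locks}
A \emph{lock system} of width $c$ consists of a finite set $V$ of \emph{keys}, a set
$H_v\subseteq[N]$ of \emph{holders} for each $v\in V$, and a distribution over lists
$(T_1,\dots,T_G)$ of $G$ distinct $c$-element subsets of $V$, called \emph{locks}. A set
$A\subseteq[N]$ \emph{opens} lock $g$ if $A\cap H_v\ne\emptyset$ for every $v\in T_g$.

The system is \emph{$(t,p,L)$-separating} if there is an integer $\theta\ge L$ such that:
\begin{enumerate}
\item For every list in the support of the distribution, every set of at least $t$ parties opens at
least $2\theta$ locks.
\item With probability at least $1-2^{-L}$, the list is \emph{good}: for all sets $S_1,\dots,S_L$ of
at most $p$ parties each, at most $\theta$ locks are opened by one or more of the $S_i$.
\end{enumerate}
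\end{definition}

In the second condition, a lock counts only if a single $S_i$ opens it. The union of the $S_i$ may
well be all of $[N]$. The dealer will draw the list of locks itself. The first condition holds for
every draw, so this does not affect correctness.

The main lemma of this section shows that a separating lock system is all we need.

\begin{lemma}[Lock systems $\implies$ leakage resilience]\label{lem:reduction}
Let $1\le p<t\le N$, $L\ge1$ and $r\ge0$ be integers. Let $\cA$ be an access structure whose authorized
sets have size at least $t$, and let $\Base$ be a scheme for $\cA$ with one-bit secrets and share size
$\ell$. Given a $(t,p,L)$-separating lock system of width $c$, with key set $V$ and $G$ locks, put
\[
b=\lceil\log G\rceil,\qquad n=2^{c+r}(bG+2L+1).
\]
Then $\cA$ has a $(p,r,L,2^{1-L})$-leakage-resilient scheme for $L$-bit secrets with share size at most
\[
|V|(n+G)+\ell(rn+bG).
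\]
Apart from drawing the locks and running $\Base$, its algorithms take time polynomial in $N$ and this
bound.
\end{lemma}

\begin{proof}
Fix distinct points $\alpha_1,\dots,\alpha_G\in\F_{2^b}$. For $x\in\F_{2^n}^V$ and $y\in\F_{2^n}^r$,
define the \emph{mask} of lock $g$ by
\[
\kappa_g(x,y)=\Big(\prod_{v\in T_g}x_v\cdot\prod_{j=1}^ry_j\Big)_{\le b}\in\zo^b,
\]
and write $\kappa=(\kappa_1,\dots,\kappa_G)$. To share $s\in\zo^L$, the dealer takes the following
steps, each with fresh coins.
\begin{enumerate}
\item Draw the locks $T_1,\dots,T_G$, and give the list to every party.
\item For each $v\in V$, draw a uniform $\bX_v\in\F_{2^n}$ and give it to every party in $H_v$.
\item For each $j\in[r]$, draw a uniform $\bY_j\in\F_{2^n}$ and distribute the shares
$\bD_j=\Base(\bY_j)$.
\item Form a polynomial over $\F_{2^b}$ of degree less than $\theta+L$ whose lowest $\theta$
coefficients are independent and uniform, and whose remaining coefficients are $s_1,\dots,s_L$. Let
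$\bP\in(\zo^b)^G$ be the list of its values at $\alpha_1,\dots,\alpha_G$.
\item Put $\bM=\bP\oplus\kappa(\bX,\bY)$ and distribute the shares $\Base(\bM)$. Denote the coins used
in this step by $\bR$.
\end{enumerate}
Each lock is described by $|V|$ bits, so the share size is as claimed. Shorter shares are padded
with zeros.

An authorized set recovers $\bY$ and $\bM$ through $\Base$. It has at least $t$ members, so it opens at
least $2\theta$ locks, and it can compute $\bP_g$ for each lock $g$ that it opens. Since
$2\theta\ge\theta+L$, interpolation gives $s$. For privacy, note that the first three steps do not
involve $s$. Conditioned on their outcomes and on $\bM$, what an unauthorized set receives in the last
step has one fixed distribution. Hence we have a secret sharing scheme for $\cA$, with the claimed
running time.

It remains to prove leakage resilience. Fix a $(p,r,L)$-protocol $\Pi$ and two secrets. The analysis
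has four phases.

\paragraph{Phase I: Fixing the locks.}
Condition on a good list of locks and on any value of $\bR$. The distribution of these is the same for
both secrets, and the list is good with probability at least $1-2^{-L}$. It therefore suffices to show
that the two conditional distributions of the transcript are within distance $2^{-L}$.

The share of party $i$ is now a fixed function of $\bM$, of the keys $\bX_v$ with $i\in H_v$, and of the
$i$th entries of $\bD_1,\dots,\bD_r$. For a transcript $\pi\in\zo^L$, let $I_\pi(z,x,d)\in\zo$ indicate
that $\Pi$ outputs $\pi$ on the shares formed from $\bM=z$, $\bX=x$ and $\bD=d$. Then
\[
\Pr[\Pi\text{ outputs }\pi]=\E\big[I_\pi(\bP\oplus\kappa(\bX,\bY),\bX,\bD)\big].
\]
The secret enters only through $\bP$, which is independent of $(\bX,\bY,\bD)$.

\paragraph{Phase II: Expanding the outer code.}
For $\xi\in(\zo^b)^G$, put $\widehat P_s(\xi)=\E[(-1)^{\langle\xi,\bP\rangle}]$, where $s$ is the secret.
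Fourier inversion gives $\Pr[\bP=u]=2^{-bG}\sum_\xi\widehat P_s(\xi)(-1)^{\langle\xi,u\rangle}$.
Substituting this, we get
\begin{equation}\label{eq:fourier}
\Pr[\Pi\text{ outputs }\pi]=\sum_\xi\widehat P_s(\xi)\,\Delta_\pi(\xi),
\qquad
\Delta_\pi(\xi)=\E\Big[(-1)^{\langle\xi,\,\bU\oplus\kappa(\bX,\bY)\rangle}I_\pi(\bU,\bX,\bD)\Big],
\end{equation}
where $\bU\in(\zo^b)^G$ is uniform and independent of everything else. The quantities $\Delta_\pi(\xi)$
do not depend on the secret.

Call $\xi$ \emph{heavy} if more than $\theta$ of its $G$ blocks are nonzero. Any $\theta$ entries of
$\bP$ are independent and uniform, because the lowest $\theta$ coefficients of the polynomial are.
So $\widehat P_s(\xi)$ does not depend on $s$ unless $\xi$ is heavy.

\paragraph{Phase III: Finding a closed lock.}
We claim that for every $\pi$ and every heavy $\xi$,
\begin{equation}\label{eq:heavy}
|\Delta_\pi(\xi)|\le2^{1-n/2^{c+r}}=2^{-bG-2L}.
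\end{equation}
The transcript $\pi$ determines the coalition and the function used in each round. Thus $I_\pi$ is a
product of $L$ indicators, the $i$th of which checks that the function of round $i$ takes the value
$\pi_i$. Each indicator depends only on the shares of its own coalition.

Since the list of locks is good, the coalitions of size at most $p$ along $\pi$ open at most $\theta$
locks. Since $\xi$ is heavy, there is a lock $g$ with $\xi_g\ne0$ that none of them opens. The
coalitions of size greater than $p$ along $\pi$ are among $r$ unauthorized sets $U_1,\dots,U_r$; if
there are fewer, we fill the list with empty sets. Apply \cref{lem:freeze} to each $U_j$. This lets
us write $\bD_j=F_j(\bY_j,\bA_j)$, where $\bA_1,\dots,\bA_r$ are independent of each other and of
$(\bU,\bX,\bY)$, and where the entries of $\bD_j$ held by $U_j$ depend only on $\bA_j$.

Now fix $\bU$, all the $\bA_j$, and all the keys $\bX_v$ with $v\notin T_g$. What remains random are the
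$c+r$ independent uniform field elements $(\bX_v)_{v\in T_g}$ and $\bY_1,\dots,\bY_r$. Up to a fixed
sign, the expression averaged in $\Delta_\pi(\xi)$ is a product of factors of four kinds.
\begin{itemize}
\item The factor $(-1)^{\langle\xi_g,\kappa_g(\bX,\bY)\rangle}$ is $\psi$ applied to the product of all
$c+r$ remaining variables, where $\psi(u)=(-1)^{\langle\xi_g,u_{\le b}\rangle}$. This is a nontrivial
additive character of $\F_{2^n}$.
\item For $g'\ne g$, the factor $(-1)^{\langle\xi_{g'},\kappa_{g'}(\bX,\bY)\rangle}$ does not depend on
$\bX_v$ for $v\in T_g\setminus T_{g'}$. Such a key exists because the locks are distinct sets of the
same size.
\item The indicator of a round whose coalition has size at most $p$ does not depend on $\bX_v$ for some
$v\in T_g$, because that coalition does not open $g$.
\item The indicator of a round whose coalition is $U_j$ does not depend on $\bY_j$.
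\end{itemize}
Every factor but the first takes values in $[-1,1]$ and omits a variable. Group these factors by a
variable that they omit, and apply \cref{lem:cylinder} with $k=c+r$. This bounds the conditional
expectation by $2^{1-n/2^{c+r}}$ in absolute value. Averaging over the fixed values proves
\eqref{eq:heavy}.

\paragraph{Phase IV: Summing over transcripts.}
Subtract the identities \eqref{eq:fourier} for the two secrets. Only heavy $\xi$ contribute. There are
at most $2^{bG}$ of them, and $|\widehat P_s(\xi)|\le1$. By \eqref{eq:heavy}, the two probabilities of
any transcript differ by at most $2\cdot2^{-2L}$. There are $2^L$ transcripts, so the conditional
distributions are within statistical distance $2^{-L}$, as Phase I required.
\end{proof}

\section{An explicit construction of lock systems}\label{sec:locks}

The share size in \cref{lem:reduction} is exponential in the width, so we need locks of logarithmic
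width. Throughout this section, fix integers $1\le p<t\le N$ and $L\ge1$, and put
\[
\beta=\log(t/p),\qquad a=\lceil12/\beta\rceil,\qquad\Lambda=N\cdot(NL)^{1/\beta}.
\]
Note that $1/t\le\beta\le\log N$, and hence $a\le12t$. All implied constants below are absolute.

\begin{lemma}[Explicit lock systems]\label{lem:locks}
There is a $(t,p,L)$-separating lock system whose width $c$, key set $V$ and number of locks $G$ satisfy
\[
2^c\le\Lambda^{O(1)},\qquad|V|\le\Lambda^{O(1)},\qquad G\le L\cdot\Lambda^{O(1)}.
\]
One can compute $\theta$ and the holders, and draw the locks, in time $\poly(L\Lambda)$.
\end{lemma}

We first build a small family of short locks, which sets of size $t$ open noticeably more often than
sets of size $p$. We then chain short locks along expander walks to widen the gap. Amplifying a gap by
random ANDs and ORs is familiar from Valiant's monotone formulas for majority \cite{Val84}.

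\begin{lemma}[Short locks]\label{lem:short}
In time $N^{O(a)}$ one can compute a number $\sigma$ with $6^{-a}\le\sigma\le1/2$, a set $\Omega$
consisting of all bit strings of some even length, with $|\Omega|\le N^{O(a)}$, and sets
$B_{\omega,1},\dots,B_{\omega,a}\subseteq[N]$ for $\omega\in\Omega$, such that
\[
\Open(A)=\{\omega\in\Omega:\ A\cap B_{\omega,k}\ne\emptyset\text{ for all }k\in[a]\}
\]
has density at least $\sigma$ when $|A|\ge t$, and at most $(\sigma/2)\cdot2^{-a\beta/24}$ when
$|A|\le p$.
\end{lemma}

\begin{proof}
Let $\rho$ be the power of two with $1/(2t)<\rho\le1/t$. Put $\phi(j)=1-(1-\rho)^j$ and
$\sigma=\phi(t)^a/2$. Since $\phi(t)\ge1-e^{-1/2}>1/3$, we have $6^{-a}\le3^{-a}/2\le\sigma\le1/2$.

Take a field $\F$ of characteristic two with $2aN\le|\F|<4aN$. Choose distinct points
$\gamma_{k,i}\in\F$ for $(k,i)\in[a]\times[N]$, and a set $E\subseteq\F$ of density exactly $\rho$. The
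latter is possible because $1/\rho$ is a power of two smaller than $|\F|$. Let $\Omega$ be the set of
polynomials over $\F$ of degree less than $8a$, written as bit strings of length $8a\log|\F|$. As
$|\F|<48N^2$, we have $|\Omega|\le N^{O(a)}$. Define
\[
B_{\omega,k}=\{i\in[N]:\ \omega(\gamma_{k,i})\in E\}.
\]
For uniform $\omega$, the $aN$ events ``$i\in B_{\omega,k}$'' are $8a$-wise independent, and each has
probability $\rho$.

Let $|A|\le t$. By inclusion--exclusion, the density of $\Open(A)$ is
\[
\sum_{K\subseteq[a]}(-1)^{|K|}\Pr_\omega\big[A\cap B_{\omega,k}=\emptyset\text{ for all }k\in K\big].
\]
Each probability involves at most $at$ of our events. By \cref{fact:bonferroni}, it is within
$(e/8)^{8a}\le2^{-8a}$ of $(1-\rho)^{|A||K|}$. With these approximate values the sum would equal
$\phi(|A|)^a$. Hence
\begin{equation}\label{eq:approx}
\left|\frac{|\Open(A)|}{|\Omega|}-\phi(|A|)^a\right|\le2^{-7a}\le\frac{3^{-a}}{16}\le\frac\sigma8.
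\end{equation}

The set $\Open(A)$ grows with $A$, so it is enough to treat $|A|=t$ and $|A|=p$. If $|A|=t$, then
\eqref{eq:approx} gives density at least $2\sigma-\sigma/8\ge\sigma$.

Now let $|A|=p$, and suppose first that $\beta<12$. Since $(1-\rho)^{t-1}\ge1/e>1/3$,
\[
\phi(t)-\phi(p)=\sum_{j=p}^{t-1}\rho(1-\rho)^j\ge\frac{(t-p)\rho}3.
\]
Also $\phi(p)\le p\rho$. By concavity of the cube root,
\[
\frac{\phi(t)}{\phi(p)}\ge1+\frac{t/p-1}3\ge(t/p)^{1/3}=2^{\beta/3}.
\]
As $a\beta\ge12$, it follows that $\phi(p)^a\le\phi(t)^a/16=\sigma/8$. By \eqref{eq:approx}, the density
of $\Open(A)$ is at most $\sigma/4$. This suffices, because $a\beta<12+\beta<24$.

If instead $\beta\ge12$, then $a=1$ and $\sigma\ge1/6$. By a union bound, the density is at most
\[
p\rho\le2^{-\beta}\le6\sigma\cdot2^{-\beta}\le(\sigma/2)\cdot2^{-\beta/24}.\qedhere
\]
\end{proof}

We now chain the short locks. Each long lock is an expander walk on $\Omega$, shifted by a random
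vector. The walks guarantee that large sets open many locks, whatever the shifts are. The shifts make
it unlikely that small sets open many.

\begin{proof}[Proof of \cref{lem:locks}]
Take $\sigma$, $\Omega$ and the sets $B_{\omega,k}$ from \cref{lem:short}, and put
\[
h=\left\lceil\frac{24\log(8L)}{a\beta}\right\rceil,\qquad c=ah,\qquad q=(\sigma/2)^h,\qquad
J=\left\lceil\frac{8NL}q\right\rceil.
\]
By \cref{fact:expanders}, there is an explicit $(\sigma/6)$-expander on $\Omega$ of degree $2^{O(a)}$. Let
$\mathcal W$ be the list of its walks $w=(w_1,\dots,w_h)$, counted with multiplicity. We index the locks
by pairs $g=(i,w)\in[J]\times\mathcal W$, so $G=J|\mathcal W|$. We set $\theta=\lfloor qG/2\rfloor$,
which is at least $L$.

To make the locks distinct, put $Q=\lceil G^{1/c}\rceil$ and give each $g$ a different label
$(d_{j,k}(g))_{j\in[h],k\in[a]}\in[Q]^c$. The keys and their holders are
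\[
V=[h]\times[a]\times\Omega\times[Q],\qquad H_{(j,k,\omega,d)}=B_{\omega,k}.
\]
To draw the locks, choose independent uniform shifts $\bZ_{i,j}\in\Omega$ for $i\in[J]$ and $j\in[h]$,
and for $g=(i,w)$ set
\[
T_g=\big\{\big(j,\ k,\ w_j\oplus\bZ_{i,j},\ d_{j,k}(g)\big):\ j\in[h],\ k\in[a]\big\}.
\]
These sets have $c$ elements each. They are distinct because $T_g$ determines the label of $g$. By
construction,
\begin{equation}\label{eq:opens}
A\text{ opens }(i,w)\iff w_j\oplus\bZ_{i,j}\in\Open(A)\text{ for all }j\in[h].
\end{equation}

\paragraph{Large sets open many locks.}
Let $|A|\ge t$, and fix any values of the shifts. For each $i$, the $h$ sets $\Open(A)\oplus\bZ_{i,j}$
have density at least $\sigma$. By \cref{lem:walks}, at least a $q$ fraction of the walks satisfy
\eqref{eq:opens}. So $A$ opens at least $qG\ge2\theta$ locks.

\paragraph{Small sets open few locks.}
Fix sets $S_1,\dots,S_L$ of size at most $p$. For $i\in[J]$, let $\mathbf F_i\in[0,1]$ be the fraction of
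walks $w$ for which one of these sets opens $(i,w)$. The variables $\mathbf F_i$ are independent. For
fixed $(i,w)$, the $h$ points $w_j\oplus\bZ_{i,j}$ are independent and uniform. Therefore
\cref{lem:short} and the choice of $h$ give
\[
\E[\mathbf F_i]\le L\cdot\big((\sigma/2)\,2^{-a\beta/24}\big)^h=Lq\cdot2^{-ah\beta/24}\le q/8.
\]
Since $2^x\le1+x$ on $[0,1]$, we have $\E[2^{\mathbf F_i}]\le e^{q/8}\le2^{q/4}$. Markov's inequality now
yields
\[
\Pr\Big[\sum_{i=1}^J\mathbf F_i\ge qJ/2\Big]\le2^{-qJ/2}\cdot2^{qJ/4}\le2^{-2NL}.
\]
There are at most $2^{NL}$ choices of $S_1,\dots,S_L$. So with probability at least $1-2^{-NL}$, every
choice opens fewer than $qG/2$ locks, and hence at most $\theta$. Thus the system is
$(t,p,L)$-separating.

\paragraph{Size.}
Since $a\le1+12/\beta$, we have $2^a\le N^a\le\Lambda^{12}$. Since $8L\le(NL)^3$, we also have
\[
2^c\le2^a(8L)^{24/\beta}\le\Lambda^{O(1)}.
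\]
It follows that $|\Omega|\le N^{O(a)}$, $|\mathcal W|\le|\Omega|\cdot2^{O(c)}$ and $1/q\le12^c$ are all at
most $\Lambda^{O(1)}$. Hence $G\le L\cdot\Lambda^{O(1)}$. Next, $c\ge24\log(8L)/\beta$ gives
$L^{1/c}\le2^\beta\le N$. So $Q\le\Lambda^{O(1)}$, and $|V|=c|\Omega|Q\le\Lambda^{O(1)}$. Every object in
the construction can be written down in time $\poly(L\Lambda)$.
\end{proof}

\section{Putting the pieces together}\label{sec:together}

We obtain the compiler by feeding our lock systems into the reduction.

\begin{theorem}[General compiler -- \cref{thm:general}, formal version]\label{thm:formal}
There is an absolute constant $C$ with the following property. Let $1\le p<t\le N$, $m,\mu\ge1$ and
$r\ge0$ be integers, let $0<\eps<1$, and put $L=m+\mu+\lceil\log(1/\eps)\rceil$. Let $\cA$ be an access
structure on $[N]$ whose authorized sets have size at least $t$, and let $\Base$ be a scheme for $\cA$
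with one-bit secrets and share size $\ell$. Then $\cA$ has a $(p,r,\mu,\eps)$-leakage-resilient scheme for
$m$-bit secrets with share size at most
\[
\ell\cdot4^r\cdot L\cdot N^C\cdot(NL)^{C/\log(t/p)}.
\]
Its algorithms take time polynomial in this bound and in the running times of $\Base$.
\end{theorem}
\begin{proof}
Apply \cref{lem:reduction} to the lock system of \cref{lem:locks}. A secret can be padded to $L$ bits with
zeros, and a protocol can be padded to $L$ rounds with empty coalitions. Also $2^{1-L}\le\eps$. So the
scheme is $(p,r,\mu,\eps)$-leakage-resilient.

For the share size, note that $\log L=\beta\log(L^{1/\beta})\le N L^{1/\beta}=\Lambda$. Thus
$b=\lceil\log G\rceil\le\Lambda^{O(1)}$, and
\[
n=2^{c+r}(bG+2L+1)\le2^r\cdot L\cdot\Lambda^{O(1)}.
\]
Since $G\le bG\le n$ and $r+1\le2^r$, the share size is at most
$(2|V|+\ell(r+1))\,n\le\ell\cdot4^r\cdot L\cdot\Lambda^{O(1)}$.
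\end{proof}

Threshold schemes are a special case.

\begin{proof}[Proof of \cref{thm:threshold}]
Take $r=0$ in \cref{thm:formal}, and let $\Base$ be Shamir's $t$-out-of-$N$ scheme \cite{Sha79} over a
field of characteristic two. Its share size is $\lceil\log(N+1)\rceil\le N$, which is absorbed by
increasing $C$.
\end{proof}

Finally, we check that one large coalition pays for the disclosure of complete shares.

\begin{corollary}[Leakage followed by disclosure]\label{cor:reveal}
Consider a $(p,1,\mu+1,\eps)$-leakage-resilient scheme, such as one given by \cref{thm:formal}. Suppose
that an adversary runs a $(p,\mu)$-protocol, chooses an unauthorized set based on the transcript, and
receives all the shares of that set. Then its views under any two secrets have statistical distance at
most $\eps$.
\end{corollary}
\begin{proof}
Fix two secrets and an optimal Boolean test that distinguishes the two views. The chosen unauthorized set
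can evaluate this test in one additional round. This gives a $(p,1,\mu+1)$-protocol, so the advantage of
the test is at most $\eps$.
\end{proof}

\section{A barrier to larger collusions}\label{sec:barrier}

H\aa stad and Goldmann \cite{HG91} observed that NOF players can evaluate a $\SYMAND$ circuit by dividing
its conjunctions among themselves. We apply the same simulation to a family of coalitions that covers
every small set of parties.

\begin{proof}[Proof of \cref{thm:barrier}]
Since $d\le p/2$,
\[
\frac{t-d}{p-d}=1+\frac{t-p}{p-d}\le1+2\Big(\frac tp-1\Big)\le\Big(\frac tp\Big)^2.
\]
A uniformly random $p$-element subset of $[t]$ therefore contains a given set of at most $d$ parties with
probability at least
\[
\Big(\frac{p-d}{t-d}\Big)^d\ge\Big(\frac pt\Big)^{2d}\ge t^{-2}.
\]
Among $t^3$ independent such subsets, none contains the given set with probability at most $e^{-t}$. As
$2^te^{-t}<1$, there is a list of $t^3$ coalitions of size $p$ such that every subset of $[t]$ of size at
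most $d$ lies in one of them.

Suppose that $f$ has a $\SYMAND_d$ circuit of size less than $2^t$. Each conjunction reads bits from at
most $d$ shares, so we may assign it to one coalition in the list that can evaluate it. Each coalition in
turn announces how many of its conjunctions are satisfied, using $t$ bits. This is a $(p,t^4)$-protocol.
Its transcript determines the total number of satisfied conjunctions, and hence the value of $f$, which is
the secret. The transcripts for the two secrets thus have statistical distance $1$, contradicting leakage
resilience.
\end{proof}

\end{document}
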